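\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,dsfont}
\usepackage{enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dint}{\mathrm{d}}
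\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Optimal Transition of $\alpha$-mixing to Markov Chains in Random Environments, with Applications to Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how much of the strong mixing rate of a possibly non-stationary environment passes to a Markov chain evolving in it, under drift and local coupling conditions. Polynomial and stretched exponential rates pass without loss. A geometric rate becomes $\exp(-cn/\log n)$, and a counterexample shows that this is best possible. We also replace the long-term contractivity condition of earlier work by a condition on logarithmic means. We deduce limit theorems and obtain sharp mixing rates for single-server queues with dependent, unbounded service times.
\end{abstract}

\section*{Introduction}

Many models in econometrics, queuing theory and stochastic optimization have two sources of randomness. One is an i.i.d.\ noise $(\eps_t)$. The other is an input $Y=(Y_t)$, which has its own dependence structure and is not affected by the system. The state evolves by
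\begin{equation}\label{eq:iter}
X_{t+1}=f(X_t,Y_t,\eps_{t+1}).
\end{equation}
If the noise is independent of $Y$, then given $Y$ the process $X$ is a time-inhomogeneous Markov chain, and it is called a Markov chain in a random environment (MCRE). The limit theory of strongly mixing sequences applies to $X$ once we know that $X$ inherits the mixing of $Y$ at a good rate. This paper asks how much of the rate is lost.

\smallskip
Ergodicity of MCREs in stationary environments was studied under Doeblin-type conditions by Kifer \cite{kifer}, and under drift and minorization conditions in \cite{GR,LR,T1}. The drift condition has a contraction factor $\ga(Y_t)$ that may exceed one. Lovas and R\'asonyi \cite{LR} required \emph{long-term contractivity}, that is, exponential decay of the expected products of these factors. Truquet \cite{T1} obtained a stationary solution, without rates, from the weaker condition $\E\log\ga(Y_0)<0$.

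The transition of mixing by coupling appears in \cite{T2} for discrete-valued series. Lovas \cite{L} established it on general state spaces and in non-stationary environments, assuming long-term contractivity and a uniform minorization constant. Lovas and Truquet \cite{LT} allowed non-uniform minorization and summable expected products. Lovas, R\'asonyi and Truquet \cite{LRT} found better rates for bounded perturbations of contractions in stationary environments. Hafouta \cite{H} proved exponential rates under a random Doeblin condition and a $\psi$-type mixing assumption on the environment. The table lists the known bounds on $\alpha^X(n)$ in terms of $\alpha^Y(n)$, under long-term contractivity. Here $0<\theta<1$, and $c$ changes from entry to entry.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cccc}
$\alpha^Y(n)$ & \cite{L} & \cite{LT} & \cite{LRT} & Theorem \ref{thm:main}\\ \hline
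$n^{-s}$ & $n^{-s}$ & $(\log n/n)^{s}$ & $(\log n/n)^{s}$ & $n^{-s}$\\
$e^{-cn^\theta}$ & $e^{-cn^{\min(\theta,1/2)}}$ & $e^{-cn^{\theta/(1+\theta)}}$ & $e^{-cn^\theta}$ & $e^{-cn^\theta}$\\
$e^{-cn}$ & $e^{-c\sqrt n}$ & $e^{-c\sqrt n}$ & $e^{-cn/(\log n\log\log n)}$ & $e^{-cn/\log n}$
\end{tabular}
\end{center}

\smallskip
We prove the last column under one assumption that covers all three earlier settings, and we show that none of its entries can be improved. In particular, geometric mixing is \emph{not} inherited, even by a two-state chain (Theorem \ref{thm:lower}). We also obtain sharp rates when long-term contractivity fails and only the mean of $\log\ga(Y_t)$ is negative (Theorem \ref{thm:log}).

The upper bounds rest on two devices. We divide the Lyapunov function by a random bound on its conditional mean, and then apply the weighted-norm argument of Hairer and Mattingly \cite{HM} at the times when this bound is small. Selecting such times goes back to \cite{T1,LT}. We then round the bound randomly to integers. The rounded process forgets its past exactly, so the selected times form a strongly mixing sequence, to which a doubling inequality applies.

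Section \ref{sec:mix} contains the transition lemma and the doubling inequality. Section \ref{sec:MCRE} states the main results and derives limit theorems and forward coupling from them. Section \ref{sec:queue} treats queues. The appendices contain auxiliary results on mixing sequences, the counterexample, and the coupling estimates.

\bigskip
\noindent
{\bf Notations and conventions.} We write $\N=\{0,1,\ldots\}$, $x_+=\max(x,0)$ and $\dtv(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$. Empty sums are $0$ and empty products are $1$. Positive constants $C,c,c'$ may change from line to line, and they never depend on $n$ or on the position of a time window. We put
\[
w_\theta(n)=n^\theta\quad(0<\theta<1),\qquad w_1(n)=n/\log(n+2).
\]
A tail bound $O(x^{-q})$ with $q=\infty$ means that the tail vanishes for large $x$.

\section{Transition of mixing properties}\label{sec:mix}

For $\sigma$-algebras $\G,\HH$, let $\alpha(\G,\HH)$ be the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over $A\in\G$, $B\in\HH$. For a process $W$, let $\F^W_{i,j}=\sigma(W_t,\,i\le t\le j)$ and
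\[
\alpha^W(n)=\sup_j\alpha(\F^W_{-\infty,j},\F^W_{j+n,\infty}).
\]
The process is strongly mixing if $\alpha^W(n)\to0$. The coefficient $\beta^W(n)\ge\alpha^W(n)$ is defined in the same way from the total variation distance between the joint law of past and future and the product of their laws. If $F$ and $H$ take values in $[0,1]$ and are measurable for $\G$ and $\HH$ respectively, integration over level sets gives
\begin{equation}\label{eq:cov}
|\cov(F,H)|\le\alpha(\G,\HH).
\end{equation}

Let $\X,\Y$ be Polish spaces and let $Q(y,x,\cdot)$ be a probability kernel from $\Y\times\X$ to $\X$. Throughout, $X_0$ is independent of $Y=(Y_t)_{t\in\N}$, and given $Y$ the process $X$ is a Markov chain with kernel $Q(Y_t)=Q(Y_t,\cdot,\cdot)$ at time $t$. We write $P_{j,t}=Q(Y_j)\cdots Q(Y_{t-1})$ for the random kernel from time $j$ to time $t$. We fix $x_0\in\X$ and define the non-increasing sequence
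\[
b(n)=\sup_{j\in\N}\E\,\dtv\big(P_{j,j+n}(X_j,\cdot),P_{j,j+n}(x_0,\cdot)\big).
\]
The first lemma is a total variation form of \cite[Lemma 1.2]{L}; see also \cite{LT}.

\begin{lemma}\label{lem:trans}
For $k,n\ge1$ we have $\alpha^{X,Y}(k+n)\le\alpha^Y(k)+b(n)$.
\end{lemma}
\begin{proof}
Let $i=j+k$, $A\in\F^{X,Y}_{0,j}$ and $B\in\F^{X,Y}_{i+n,\infty}$. By the conditional Markov property,
\[
\P(B\mid Y,X_0,\ldots,X_i)=\int h(z)\,P_{i,i+n}(X_i,\dint z),
\]
where $h\in[0,1]$ is a measurable function of $z$ and $(Y_t)_{t\ge i+n}$. Let $H$ be the same integral with $x_0$ in place of $X_i$. Then $|\cov(\ind_A,\ind_B)|\le|\cov(\ind_A,H)|+b(n)$. Now $H$ is $\F^Y_{i,\infty}$-measurable and $\P(A\mid Y)$ is $\F^Y_{0,j}$-measurable. Hence $|\cov(\ind_A,H)|=|\cov(\P(A\mid Y),H)|\le\alpha^Y(k)$ by \eqref{eq:cov}.
\end{proof}

We shall bound $b(n)$ by the expectation of a product. For a process $(\chi_t)$ with values in $[0,1]$, put $\phi(n)=\sup_j\E\prod_{t=j}^{j+n-1}\chi_t$. This sequence is non-increasing. Discarding $g$ factors in the middle of the product and using \eqref{eq:cov} gives the \emph{doubling inequality}
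\begin{equation}\label{eq:double}
\phi(2\ell+g)\le\phi(\ell)^2+\alpha^\chi(g),\qquad \ell,g\ge1.
\end{equation}
Repeated removal of middle gaps is the idea behind the Cantor-type blocking of Merlev\`ede, Peligrad and Rio \cite{MPR1,MPR2}. For a non-increasing sequence $a(n)\to0$ and $u\ge1$, define
\begin{equation}\label{eq:T}
g_a(u)=\min\{n\ge1: a(n)\le e^{-u}/4\},\qquad
T_a(u)=\sum_{0\le k\le\log_2u}2^k g_a(2^{-k}u).
\end{equation}

\begin{lemma}\label{lem:prod}
Suppose that $\phi(1)<1$ and that, for some integer $L\ge1$, $\alpha^\chi(Lg)\le a(g)$ for all $g\ge1$. Then there is $C$ such that $\phi(n)\le e^{-u}$ whenever $u\ge1$ and $n\ge CT_a(u)$. Moreover, for $s>0$ and $0<\theta\le1$:
\begin{enumerate}[A)]
\item $a(n)=O(n^{-s})$ implies $\phi(n)=O(n^{-s})$;
\item $\sum n^sa(n)<\infty$ implies $\sum n^s\phi(n)<\infty$;
\item $a(n)=O(e^{-cn^\theta})$ implies $\phi(n)=O(e^{-c'w_\theta(n)})$.
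\end{enumerate}
\end{lemma}
\begin{proof}
Keeping only $k$ factors at mutual distance $g$ gives $\phi(kg)\le\phi(1)^k+k\alpha^\chi(g)$. Hence $\phi(n)\to0$. Let $\ell(u)$ be the least $\ell\ge1$ with $\phi(\ell)\le e^{-u}/2$. By \eqref{eq:double},
\[
\ell(u)\le2\ell(u/2)+Lg_a(u).
\]
Iterating $J=\lfloor\log_2u\rfloor+1$ times gives $\ell(u)\le2^J\ell(1)+LT_a(u)$. Since $2^J\le2T_a(u)$, the first claim follows.

In case A) we have $g_a(u)\le Ce^{u/s}$, so $T_a(u)\le C(e^{u/s}+2ue^{u/(2s)})\le Ce^{u/s}$. In case C) we have $g_a(u)\le Cu^{1/\theta}$. Then $T_a(u)\le Cu^{1/\theta}$ if $\theta<1$, and $T_a(u)\le Cu(1+\log u)$ if $\theta=1$. This proves A) and C).

For B), put $D=L+2$ and $v_k=D^{k(s+1)}\phi(D^k)$. By \eqref{eq:double}, $\phi(D^{k+1})\le\phi(D^k)^2+a(D^k)$. As $\phi(n)\to0$, for large $k$ we get $v_{k+1}\le v_k/2+D^{(k+1)(s+1)}a(D^k)$. Cauchy's condensation test finishes the proof.
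\end{proof}

The same inequality yields a large deviation bound. For $\theta<1$ it also follows from \cite{MPR2}. For $\theta=1$ it removes a factor $\log\log n$ from the bound that \cite{MPR1} gives for deviations of order $n$, and Appendix \ref{ap:lower} shows that it is then optimal.

\begin{lemma}\label{lem:LD}
Let $\xi_t\in[0,1]$ satisfy $\alpha^\xi(n)=O(e^{-cn^\theta})$ with $0<\theta\le1$. For every $\eps\in(0,1)$,
\[
\sup_j\P\Big(\sum_{t=j}^{j+n-1}(\xi_t-\E\xi_t)>\eps n\Big)=O(e^{-c'w_\theta(n)}).
\]
\end{lemma}
\begin{proof}
Put $\bar\xi_t=\xi_t-\E\xi_t$ and $A=6/\eps$. By \eqref{eq:cov}, averages of $\ell$ consecutive $\bar\xi_t$ tend to zero in $L^2$, uniformly in their position. So there is $\ell_*\ge1$ such that $\E\exp(\frac A\ell\sum_{t=j}^{j+\ell-1}\bar\xi_t)\le2$ for all $j$ and all $\ell\ge\ell_*$. Choose integers $1\le g_k\le C2^{k/\theta}$ with $\alpha^\xi(g_k)\le\frac14\exp(-A2^{k+1})$, and put $D_J=\sum_{k=0}^{J-1}2^{-k-1}g_k$.

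For large $n$, let $J$ be the largest integer with $2^J(\ell_*+1+D_J)\le\eps n/2$. We have $D_J\le C2^{J(1/\theta-1)}$ if $\theta<1$, and $D_J\le CJ$ if $\theta=1$. Therefore $2^J\ge c'w_\theta(n)$. Set $\ell_0=\lfloor n2^{-J}-D_J\rfloor$ and $\ell_{k+1}=2\ell_k+g_k$. Then
\[
\ell_0\ge\ell_*,\qquad 2^J\ell_0\ge(1-\eps/2)n,\qquad \ell_J=2^J(\ell_0+D_J)\le n.
\]
Take $\chi_t=\exp(A(\bar\xi_t-1)/\ell_0)\in[0,1]$. Then $\phi(\ell_0)\le2e^{-A}$, and \eqref{eq:double} gives $\phi(\ell_k)\le\frac12(4e^{-A})^{2^k}$ by induction. By Markov's inequality, the probability in the statement is at most
\[
e^{A(1-\eps)n/\ell_0}\phi(n)\le e^{A(1-\eps/2)2^J}(4e^{-A})^{2^J}=(4e^{-3})^{2^J}\le e^{-2^J}.\qedhere
\]
\end{proof}

\section{Markov chains in random environments}\label{sec:MCRE}

We assume throughout this section that there are measurable functions $V:\X\to[0,\infty)$, $\ga:\Y\to(0,\infty)$ and $K:\Y\to[1,\infty)$ satisfying the drift condition
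\begin{equation}\label{eq:drift}
[Q(y)V](x):=\int V(z)\,Q(y,x,\dint z)\le\ga(y)V(x)+K(y),\qquad x\in\X,\ y\in\Y.
\end{equation}
Put $\Gamma_{j,t}=\prod_{k=j}^{t-1}\ga(Y_k)$ and define
\begin{equation}\label{eq:M}
M_0=1+V(X_0),\qquad M_{t+1}=\ga(Y_t)M_t+K(Y_t).
\end{equation}
Then $\E[V(X_t)\mid X_0,Y]\le M_t$. The part of $M_{j+n}$ that comes from $M_j$ is $M_j\Gamma_{j,j+n}$, and we measure its size by
\[
\rho(n)=\sup_{j\in\N}\E\min(1,M_j\Gamma_{j,j+n}).
\]

\begin{assumption}\label{as:main}
\begin{enumerate}[A)]
\item The family $(M_t)_{t\in\N}$ is tight and $\rho(n)\to0$.
\item There is $p_0>0$ with the following property. For every $R\ge1$ there are $m\ge1$, $\delta\in(0,1)$ and a Borel set $G\subseteq\Y^m$ such that $\inf_t\P((Y_t,\ldots,Y_{t+m-1})\in G)\ge p_0$, and such that for $(y_0,\ldots,y_{m-1})\in G$ the kernel $P=Q(y_0)\cdots Q(y_{m-1})$ satisfies
\[
\dtv(P(x,\cdot),P(x',\cdot))\le1-\delta\quad\text{whenever } V(x),V(x')\le R.
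\]
\end{enumerate}
\end{assumption}

Our main result is the following. It is proved in Appendix \ref{ap:coupling}.

\begin{theorem}\label{thm:main}
Let Assumption \ref{as:main} hold and let $Y$ be strongly mixing. Put
\[
a(n)=\alpha^Y(n)+2\sup_{k\ge n}\rho(k).
\]
Then there is $C$ such that, with $T_a$ as in \eqref{eq:T},
\[
b(n)+\alpha^{X,Y}(n)\le Ce^{-u}\qquad\text{whenever } u\ge1\text{ and } n\ge CT_a(u).
\]
Moreover, for $s>0$ and $0<\theta\le1$:
\begin{enumerate}[A)]
\item if $a(n)=O(n^{-s})$, then $b(n)+\alpha^{X,Y}(n)=O(n^{-s})$;
\item if $\sum n^sa(n)<\infty$, then $\sum n^s(b(n)+\alpha^{X,Y}(n))<\infty$;
\item if $a(n)=O(e^{-cn^\theta})$, then $b(n)+\alpha^{X,Y}(n)=O(e^{-c'w_\theta(n)})$.
\end{enumerate}
\end{theorem}

We check next that the earlier settings are special cases. With $K(Y_{-1}):=1$, let
\[
d_\ell=\sup_{t\ge-1}\E[K(Y_t)\Gamma_{t+1,t+1+\ell}],\qquad\ell\ge0.
\]
In \cite{LT} it is assumed that $\sum d_\ell<\infty$. In \cite[Assumption 2.2]{L} the $d_\ell$ decay geometrically. (We read that assumption as including $d_\ell<\infty$ for every $\ell$, which the moment bound in \cite[Lemma 2.3]{L} uses.)

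\begin{proposition}\label{prop:old}
If $\E V(X_0)<\infty$ and $\sum d_\ell<\infty$, then part A) of Assumption \ref{as:main} holds, $\sup_t\E V(X_t)<\infty$, and $\rho(n)\le\E M_0\sum_{\ell\ge n}d_\ell$. Part B) holds in each of the following cases, where $\mu$ and $\mu_R$ denote probability kernels.
\begin{enumerate}[i.]
\item (The setting of \cite{L}.) For some $r>0$ and $\bar\beta\in(0,1)$ we have $(1+r)^\ell d_\ell\to0$, and $Q(y,x,\cdot)\ge(1-\bar\beta)\mu(y,\cdot)$ whenever $V(x)\le2K(y)/(r\ga(y))$.
\item (The setting of \cite{LT}.) For every $R$ we have $Q(y,x,\cdot)\ge(1-\beta(R,y))\mu_R(y,\cdot)$ on $\{V\le R\}$, and $\sup_t\P(\beta(R,Y_t)>\bar\beta)\to0$ as $\bar\beta\uparrow1$.
\item (The setting of \cite{LRT}.) The environment is stationary, and $V=d(\cdot,x_0)^\vartheta$ for the metric $d$ of $\X$ and some $\vartheta\in(0,1]$. For some $\varrho\in(0,1)$ and $R_0>0$, the map in \eqref{eq:iter} satisfies $d(f(x,y,e),f(x',y,e))\le\varrho d(x,x')+R_0$. For some measurable $\eta>0$, $\dtv(Q(y,x,\cdot),Q(y,x',\cdot))\le1-\eta(y)$ whenever $d(x,x')\le2R_0/(1-\varrho)$.
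\end{enumerate}
\end{proposition}
\begin{proof}
Expanding \eqref{eq:M} gives $\E[M_j\Gamma_{j,j+n}]\le\E M_0\sum_{\ell\ge n}d_\ell$ for all $j,n\ge0$. This proves the first statement.

In case i, let $G=\{(1+r)^m\prod_{k<m}\ga(y_k)\le1/(4R)\}$. Its complement has probability at most $4R(1+r)^md_m$, which is below $1/2$ for large $m$. Fix a path in $G$ and run two independent chains from points of $\{V\le R\}$. Let $v_k$ be the sum of their values of $V$ at time $k$, and let $\tau$ be the first $k$ with $v_k\le2K(y_k)/(r\ga(y_k))$. On $\{\tau>k\}$ we have
\[
1\le\ga(y_k)v_k+2K(y_k)\le(1+r)\ga(y_k)v_k,
\]
and the middle term bounds the conditional mean of $v_{k+1}$. Hence $\P(\tau\ge m)\le2R(1+r)^m\prod_{k<m}\ga(y_k)\le1/2$. On $\{\tau<m\}$, the minorization lets us merge the chains at time $\tau+1$ with probability $1-\bar\beta$. So $\delta=(1-\bar\beta)/2$ works.

In case ii, take $m=1$ and $G=\{\beta(R,y)\le\bar\beta\}$ with $\bar\beta$ close to one. In case iii, drive two chains from $\{V\le R\}$ by the same noise. After a deterministic number $m-1$ of steps they are within distance $2R_0/(1-\varrho)$. Take $G=\{\eta(y_{m-1})\ge\delta\}$ with $\delta$ small. In all three cases $p_0=1/2$ works.
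\end{proof}

In case iii, \eqref{eq:drift} holds with $\ga=\varrho^\vartheta$ and $K(y)=1+R_0^\vartheta+[Q(y)V](x_0)$. The moment assumption of \cite{LRT} says that $K(Y_0)$ is integrable, so $\rho(n)$ decays geometrically there too.

\begin{remark}
To reach accuracy $e^{-u}$, the bound of \cite{LT} needs $n$ of order $u\,g_a(u)$, with $\sum_{\ell\ge n}d_\ell$ in the role of $\rho(n)$. We always have $T_a(u)\le2u\,g_a(u)$. On the other hand, the estimate $b(n)=O(e^{-c\sqrt n})$ of \cite{L} uses no mixing at all. In that setting it remains the better bound on $b(n)$ for slowly mixing environments.
\end{remark}

The chain $X_{t+1}=Y_t$ shows that the polynomial and stretched exponential bounds on $\alpha^X$ cannot be improved. The logarithm in the geometric case is also necessary.

\begin{theorem}\label{thm:lower}
For every $c>0$ there are a stationary environment with $\beta^Y(n)=O(e^{-cn})$ and an MCRE satisfying Assumption 2.2 of \cite{L} such that
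\[
\min\big(b(n),\alpha^X(n)\big)\ge e^{-Cn/\log n}\qquad\text{for all large } n.
\]
There is also an example with the same bounds which has two states and satisfies the assumptions of both \cite{LT} and \cite{LRT}.
\end{theorem}

The proof is in Appendix \ref{ap:lower}. Bryc and Dembo \cite{BD} showed that geometric mixing does not imply a large deviation principle. We know of no earlier quantitative lower bound of the present kind.

\medskip
A condition on expected products is restrictive, because a rare long run of values $\ga(Y_t)>1$ destroys it. The next theorem, proved in Appendix \ref{ap:coupling}, does not need one.

\begin{theorem}\label{thm:log}
Let part B) of Assumption \ref{as:main} hold. Suppose that $\inf\ga>0$ and
\begin{equation}\label{eq:log}
\limsup_{n\to\infty}\sup_{j\in\N}\frac1n\sum_{k=j}^{j+n-1}\E\log\ga(Y_k)<0.
\end{equation}
\begin{enumerate}[A)]
\item Let $s>0$, $1<q\le\infty$ and
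\begin{equation}\label{eq:nu}
\nu=\frac{s(q-1)}{s+q}\qquad(\nu=s\text{ if } q=\infty).
\end{equation}
Assume that $\alpha^Y(n)=O(n^{-s})$, that $\P(\log M_0>x)=O(x^{-\nu})$, and that
\[
\sup_t\P(\log\ga(Y_t)>x)=O(x^{-q}),\qquad\sup_t\P(\log K(Y_t)>x)=O(x^{-1-\nu}).
\]
Then Assumption \ref{as:main} holds with $a(n)=O(n^{-\nu})$, and
\[
b(n)+\alpha^{X,Y}(n)=O(n^{-\nu}),\qquad\sup_t\P\big(\log(1+V(X_t))>x\big)=O(x^{-\nu}).
\]
\item Let $0<\theta\le1$. Assume that $\ga$ is bounded, that $\alpha^Y(n)=O(e^{-cn^\theta})$, and that
\[
\P(\log M_0>x)+\sup_t\P(\log K(Y_t)>x)=O(e^{-cx^\theta}).
\]
Then $b(n)+\alpha^{X,Y}(n)=O(e^{-c'w_\theta(n)})$.
\end{enumerate}
\end{theorem}

Enlarging $\ga$ preserves \eqref{eq:drift}. In a stationary environment we can therefore arrange $\inf\ga>0$ and \eqref{eq:log} as soon as $\E\log\ga(Y_0)<0$, which is the condition of \cite{T1}. The exponent $\nu$ is optimal by Proposition \ref{prop:sharp}.

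We now extend the limit theorems of \cite[Theorems 2.5 and 2.14]{L}.

\begin{theorem}\label{thm:limit}
Under the hypotheses of Theorem \ref{thm:main}, let $\Phi:\X\to\R$ be measurable with $\sup_n\E|\Phi(X_n)|^p<\infty$ for some $p>1$. Put $S_n=\sum_{k=1}^n(\Phi(X_k)-\E\Phi(X_k))$.
\begin{enumerate}[A)]
\item $S_n/n\to0$ in $L^1$.
\item If $a(n)=O(n^{-s})$ for some $s>0$, then $S_n/n\to0$ almost surely.
\item Let $p>2$ and $\sum n^{2/(p-2)}a(n)<\infty$. Then $\var(S_n)=O(n)$. The laws of $n^{-1/2}S_n$ and $\mathcal N(0,\var(S_n)/n)$ are weakly approaching, that is, the difference of the integrals of any bounded continuous function tends to zero. If also $\liminf\var(S_n)/n>0$, the functional central limit theorem \eqref{eq:FCLT} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main}, $\Phi(X_n)$ is strongly mixing, and its coefficients satisfy the conditions imposed on $a$ in B) and C). Part A) follows from \eqref{eq:L1} with $q=p$, letting first $\ell$ and then $T$ tend to infinity. In B), Lemma \ref{lem:FN} applied to both signs shows that $\P(\max_{k\le2^i}|S_k|>\eps2^i)$ is summable in $i$, so the Borel--Cantelli lemma applies. In C), use Theorem \ref{thm:CLT}. To see that the laws are weakly approaching, it suffices to consider subsequences on which $\var(S_n)/n$ converges. If the limit is positive, the central limit theorem applies. If it is zero, both laws tend to $\delta_0$.
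\end{proof}

The moment hypothesis holds if $|\Phi|^p\le C(1+V)$ under the first condition of Proposition \ref{prop:old}. It holds if $|\Phi|\le C(1+\log(1+V))$ and $p<\nu$ under Theorem \ref{thm:log} A). Even in the setting of \cite{L}, parts B) and C) ask less of the environment than Theorem 2.5 there. That theorem requires $s>1$ for the strong law, and $\sum n^2\alpha^Y(n)^{(p-2)/(p+2)}<\infty$ for the normal approximation.

In a stationary environment, every bound on $b(n)$ gives a rate of forward coupling.

\begin{theorem}\label{thm:forward}
Let $(Y_t)_{t\in\Z}$ be stationary and independent of $X_0$, and suppose that $b(n)\to0$. Then there is an MCRE $X^*$ with kernel $Q$ such that $(X_t^*,Y_t)_{t\in\Z}$ is stationary and $\alpha^{X^*,Y}(n)\le\alpha^{X,Y}(n)$. Versions of $X$ and $X^*$ can be constructed in the same environment so that
\[
\P(X_t\ne X_t^*\text{ for some } t\ge n)\le2b(n),\qquad n\ge1.
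\]
\end{theorem}
\begin{proof}
Let $\mu$ be the law of $X_0$ and put $\mu_n=\mu P_{-n,0}$. By stationarity and convexity of $\dtv$, we have $\E\,\dtv(\mu_{n+j},P_{-n,0}(x_0,\cdot))\le b(n)$ for all $j\ge0$. Thus $\E\,\dtv(\mu_{n+j},\mu_n)\le2b(n)$. A subsequence therefore converges almost surely in total variation to a random probability $\pi_0$, which is a function of $(Y_t)_{t<0}$ and satisfies $\E\,\dtv(\pi_0,\mu_n)\le2b(n)$. Its shifts satisfy $\pi_tQ(Y_t)=\pi_{t+1}$ almost surely. Given $Y$, let $X^*$ be the chain with marginals $\pi_t$ and kernels $Q(Y_t)$. Then $(X^*,Y)$ is stationary.

The laws of the sequences $((Y,X_t))_{t\ge n}$ and $((Y,X_t^*))_{t\ge n}$ are at total variation distance at most $\E\,\dtv(\mu P_{0,n},\pi_n)\le2b(n)$. Shifting events that depend on finitely many coordinates gives the bound on $\alpha^{X^*,Y}$. Goldstein's theorem \cite{Gol} states that two random sequences in a Polish space can be coupled so that, for every $n$, the probability of a disagreement from time $n$ on equals the total variation distance between the laws of their tails from time $n$. Apply it to the two sequences above. They eventually agree, so their environments coincide.
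\end{proof}

\section{Single server queuing systems}\label{sec:queue}

Let $S_n\ge0$ be the service time of customer $n$, and let $Z_{n+1}\ge0$ be the time until the next arrival. In a first-in, first-out queue that starts empty, the waiting times satisfy
\[
W_0=0,\qquad W_{n+1}=(W_n+S_n-Z_{n+1})_+.
\]
Loynes \cite{Loy} proved stability for stationary ergodic input with $\E S_0<\E Z_1$. The limit theorems of \cite[Section 3]{L} assume that $Z$ is i.i.d.\ and independent of $S$, that $S$ is bounded, that $Z_1$ can take large values, and that the sums of $S_k-Z_{k+1}$ have a geometrically decaying exponential moment. We remove these four assumptions, at the price of a faster polynomial mixing rate.

We take $Y_n=(S_n,Z_{n+1})$ as the environment, so that the kernel is deterministic, and we take $x_0=0$. Put $\Sigma_n=\sum_{k=1}^n(W_k-\E W_k)$. We assume that for some $B>0$,
\begin{equation}\label{eq:sub}
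\limsup_{n\to\infty}\sup_j\frac1n\sum_{k=j}^{j+n-1}\E[S_k-\min(Z_{k+1},B)]<0.
\end{equation}
For stationary input this is just $\E S_0<\E Z_1$.

\begin{theorem}\label{thm:queue}
Assume \eqref{eq:sub}, $\alpha^Y(n)=O(n^{-s})$ and $\sup_k\P(S_k>x)=O(x^{-q})$, where $s>0$ and $1<q\le\infty$. Let $\nu$ be as in \eqref{eq:nu}.
\begin{enumerate}[A)]
\item We have $b(n)+\alpha^W(n)=O(n^{-\nu})$ and $\sup_n\P(W_n>x)=O(x^{-\nu})$.
\item If $\nu>1$, then $\Sigma_n/n\to0$ in $L^1$ and almost surely.
\item If $\nu>3$, then $\Sigma_n$ satisfies the conclusions of Theorem \ref{thm:limit} C).
\item If the service times are uniformly bounded and $\alpha^Y(n)=O(e^{-cn^\theta})$ with $0<\theta\le1$, then $b(n)+\alpha^W(n)=O(e^{-c'w_\theta(n)})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The drift condition holds with $V(w)=e^w$, $K=1$ and $\ga(Y_k)=\exp(S_k-\min(Z_{k+1},B))\ge e^{-B}$. Condition \eqref{eq:sub} is \eqref{eq:log}. Started from $w$ at time $j$, the waiting time at time $j+m$ is the maximum of $w+\sum_{k=j}^{j+m-1}(S_k-Z_{k+1})$ and of the waiting time started from zero. Hence all starting points in $\{V\le R\}$ coalesce on the event $\{\Gamma_{j,j+m}\le1/R\}$. By \eqref{eq:sub} and Lemma \ref{lem:FN}, the probability of this event tends to one as $m\to\infty$, uniformly in $j$. So part B) of Assumption \ref{as:main} holds, and Theorem \ref{thm:log} gives A) and D).

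By A), $\sup_n\E W_n^p<\infty$ for every $p<\nu$, and B) follows from Theorem \ref{thm:limit}. If $\nu>3$, we can choose $2<p<\nu$ with $1+2/(p-2)<\nu$, which gives C).
\end{proof}

\begin{proposition}\label{prop:sharp}
For every $s>0$ and $1<q\le\infty$ there is a stationary input satisfying the hypotheses of Theorem \ref{thm:queue} with $\alpha^W(n)\ge cn^{-\nu}$ for large $n$. There is also a bounded, geometrically $\beta$-mixing stationary input with $\E S_0<\E Z_1$ and $\alpha^W(n)\ge e^{-Cn/\log n}$ for large $n$.
\end{proposition}
\begin{proof}
In both examples $Z_n=1$. Then $W_j>2n$ implies $W_{j+n}>n$. The waiting times are tight by Theorem \ref{thm:queue}, so for large $n$,
\begin{equation}\label{eq:Wlow}
\alpha^W(n)\ge\tfrac12\sup_j\P(W_j>2n).
\end{equation}
For the first example, independently for each $i\ge1$ and $t\in\Z$, start a burst at time $t$ with probability $p_i=c_02^{-i(s+1)}$. It has duration $2^i$ and height $h_i=4\cdot2^{is/q}$. Let $S_t$ be the largest height of a burst covering $t$, or zero if there is none. Then $\P(S_0>x)\le\sum_{h_i>x}2^ip_i=O(x^{-q})$, and $\E S_0\le\sum2^ip_ih_i<1$ for small $c_0$. The coefficient $\alpha^S(n)$ is at most the probability that some burst covers both $0$ and $n$, which is $O(n^{-s})$.

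Let $n=\lfloor2^ih_i/4\rfloor$ and $j=2n$. A burst of duration $2^i$ raises the waiting time to at least $3n$. If it starts at one of the $n$ times in $(j-2^i-n,\,j-2^i]$, then $W_j>2n$. This has probability at least $cnp_i\ge c'n^{-\nu}$. The bound for all large $n$ follows from \eqref{eq:Wlow} and monotonicity of $\alpha^W$.

For the second example, take $S_t=4\cdot\ind_{\{D_t>0\}}$ with $D$ from Appendix \ref{ap:lower}. Then $\E S_0<1$, and $\P(W_{n+1}>2n)\ge e^{-Cn/\log n}$ by \eqref{eq:run}.
\end{proof}

In both examples $\E\Gamma_{0,n}^t\to\infty$ for every $t>0$, so the conditions of \cite{L,LT} fail for every power of $V$. In particular, geometric $\beta$-mixing cannot replace $\psi$-mixing in \cite[Proposition 3.10]{L}.

The functional limit theorem needs a lower bound on the variance. In \cite{L} this comes from the Cram\'er--Rao inequality and requires $Z_1$ to have a smooth density with finite Fisher information. H\'ajek's projection \cite{Haj} avoids these conditions.

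\begin{lemma}\label{lem:var}
Let $Z$ be i.i.d.\ and independent of $S$, let each $S_k$ be square integrable, and put $v(x)=\var((x-Z_1)_+)$. Then $\var(\Sigma_n)\ge\sum_{k=0}^{n-1}\E v(S_k)$. If $Z_1$ has no atoms and $\liminf\frac1n\sum_{k<n}\P(S_k>Z_1)>0$, then $\liminf\var(\Sigma_n)/n>0$.
\end{lemma}
\begin{proof}
Given $S$, the centered projections of $\Sigma_n$ on the variables $Z_{k+1}$ are orthogonal. Hence
\[
\var(\Sigma_n\mid S)\ge\sum_{k<n}\var\big(\E[\Sigma_n\mid S,Z_{k+1}]\,\big|\,S\big).
\]
Lowering $Z_{k+1}$ from $z'$ to $z$ lowers no waiting time. By convexity and $W_k\ge0$, it raises $W_{k+1}$ by at least $(S_k-z)_+-(S_k-z')_+$. Since $\var F(Z)=\frac12\E(F(Z)-F(Z'))^2$ for an independent copy $Z'$, the $k$th term is at least $v(S_k)$. The same convexity shows that $v$ is non-decreasing.

For the last claim, let the lower limit be $2c$ and choose $z_0$ with $\P(Z_1\le z_0)=c$. Then $v(z_0)>0$ and $\P(S_k>z_0)\ge\P(S_k>Z_1)-c$. So $\liminf\var(\Sigma_n)/n\ge c\,v(z_0)$.
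\end{proof}

\section*{Appendices}
\appendix

\section{Auxiliary results on $\alpha$-mixing sequences}\label{ap:aux}

Let $\xi_t$ be centered, with $\sup_t\P(|\xi_t|>x)=O(x^{-q})$ and $1<q<\infty$. Then $\E(|\xi_t|-T)_+\le CT^{1-q}$ for $T\ge1$. Truncating at $\pm T$ and applying \eqref{eq:cov} to the truncated variables gives, for every interval $I$ of length $\ell$,
\begin{equation}\label{eq:L1}
\E\Big|\sum_{t\in I}\xi_t\Big|\le C\ell\Big[T\Big(\frac1\ell+\frac1\ell\sum_{k=1}^{\ell}\alpha^\xi(k)\Big)^{1/2}+T^{1-q}\Big].
\end{equation}
For an interval $J$, let $\Delta(J)\ge0$ be the maximum of $\sum_{t\in I}\xi_t$ over subintervals $I\subseteq J$, including the empty one. The exponent in the next lemma is that of Rio's Fuk--Nagaev inequality \cite[Chapter 6]{Rio}. To cover all $s>0$ and $q>1$, we give a proof by the stopping argument of Hoffmann-J{\o}rgensen \cite{HJ}.

\begin{lemma}\label{lem:FN}
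Let $\xi_t$ be centered, with $\alpha^\xi(n)=O(n^{-s})$ and $\sup_t\P(|\xi_t|>x)=O(x^{-q})$, where $s>0$ and $1<q\le\infty$. With $\nu$ as in \eqref{eq:nu}, for every $\eps>0$,
\[
p(n,\eps):=\sup_{|J|=n}\P(\Delta(J)>\eps n)=O(n^{-\nu}).
\]
\end{lemma}
\begin{proof}
We first prove a weak estimate, for which we may assume $q<\infty$. Taking a small power of $\ell$ for $T$ in \eqref{eq:L1} gives $\E|\sum_I\xi_t|\le C\ell^{1-\eta_1}$ for some $\eta_1\in(0,1)$. Cut $J$ into at most $\sqrt n+1$ blocks $I$ of length at most $\ell=\lceil\sqrt n\rceil$. Then
\[
\Delta(J)\le\sum_I\Big|\sum_{t\in I}\xi_t\Big|+2\ell n^{1/4}+\sum_{t\in J}(|\xi_t|-n^{1/4})_+.
\]
Taking expectations gives $p(n,\eps)\le C\eps^{-1}n^{-\eta}$, with $\eta>0$ independent of $\eps$.

Next let $T=n^{s/(s+q)}$, or let $T\ge1$ be a bound on $|\xi_t|$ if $q=\infty$. For large $n$, cut $J$ into $O(T)$ consecutive blocks $J_1,J_2,\ldots$ of length $g=\lfloor\eps n/(2T)\rfloor$, the last possibly shorter. Let $\sigma$ be the first $i$ with $\Delta(J_1\cup\dots\cup J_i)>\eps n$. On $\{\sigma=i\}$,
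\[
\Delta(J)\le\eps n+2gT+\sum_{t\in J}(\xi_t-T)_++\Delta(J_{i+2}\cup J_{i+3}\cup\cdots).
\]
So $\Delta(J)>4\eps n$ forces one of the last two terms to exceed $\eps n$. The probability that $\sigma=i$ and the last term exceeds $\eps n$ is at most $\P(\sigma=i)p(n,\eps)+\alpha^\xi(g)$. Summing over $i$ and using Markov's inequality for the other term,
\[
p(n,4\eps)\le p(n,\eps)^2+O(T^{1+s}n^{-s}+T^{1-q})=p(n,\eps)^2+O(n^{-\nu}).
\]
The term $T^{1-q}$ is absent if $q=\infty$. Starting from the weak estimate at $4^{-k}\eps$, with $2^k\eta\ge\nu$, and applying this inequality $k$ times proves the lemma.
\end{proof}

We also use the following known results. The variance bound and the central limit theorem are in \cite[Chapters 1 and 4]{Rio}. The functional statement follows from \cite[Corollary 2.2]{MP}, as explained in the proof of \cite[Theorem 2.14]{L}.

\begin{theorem}[Rio; Merlev\`ede and Peligrad]\label{thm:CLT}
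Let $\xi_k$ be centered, with $\sup_k\E|\xi_k|^p<\infty$ and $\sum n^{2/(p-2)}\alpha^\xi(n)<\infty$ for some $p>2$. Put $S_n=\xi_1+\dots+\xi_n$ and $\sigma_n^2=\var(S_n)$. Then $\sigma_n^2=O(n)$, and $S_n/\sigma_n\Rightarrow\mathcal N(0,1)$ along every subsequence on which $\sigma_n^2/n$ is bounded away from zero. If $\liminf\sigma_n^2/n>0$ and $v_n(t)=\min\{1\le k\le n:\sigma_k^2\ge t\sigma_n^2\}$, then
\begin{equation}\label{eq:FCLT}
\big(S_{v_n(t)}/\sigma_n\big)_{t\in[0,1]}\Longrightarrow\text{standard Brownian motion}
\end{equation}
in $D([0,1])$ with the uniform topology.
\end{theorem}

\section{Counterexample to the transition of geometric mixing}\label{ap:lower}

We need an environment in which a bad stretch of length $n$ has probability about $e^{-n/\log n}$, although the dependence across a gap of length $g$ is only about $e^{-g}$. We start with a random subset of a finite interval.

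Let $h:[1,\infty)\to[1,\infty)$ be the inverse of $\psi(x)=x\log_2(2x)$. For $S\subseteq\{1,\ldots,\la\}$, let $F(S)$ be the minimum of $\sum_ih(|I_i|)$ over all covers of $S$ by integer intervals $I_i$. This is a discrete Hausdorff content. It is monotone and subadditive, $F(\emptyset)=0$, and $F(S)\ge1$ for $S\ne\emptyset$.

\begin{lemma}\label{lem:content}
Let $S,T$ be non-empty with $\min T-\max S=d\ge1$. Then $F(S\cup T)=F(S)+F(T)$ or $F(S\cup T)\ge d/3$.
\end{lemma}
\begin{proof}
Take an optimal cover of $S\cup T$. If no interval meets both sets, the first alternative holds. Otherwise let $I$ meet both. Removing the $d-1$ points between $S$ and $T$ splits $I$ into intervals of lengths $\ell_1,\ell_2\ge1$. Put $x_i=h(\ell_i)$. By optimality, $h(|I|)\le x_1+x_2$. Since the binary entropy is at most one, $\psi(x_1+x_2)\le\psi(x_1)+\psi(x_2)+x_1+x_2$. Therefore
\[
\ell_1+\ell_2+d-1=|I|\le\psi(x_1+x_2)\le\ell_1+\ell_2+2h(|I|).
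\]
Hence $F(S\cup T)\ge h(|I|)\ge\max(1,(d-1)/2)\ge d/3$.
\end{proof}

\begin{lemma}\label{lem:set}
For $A>0$ and an integer $\la\ge1$, there is a random set $\A\subseteq\{1,\ldots,\la\}$ with
\[
\P(\A\supseteq S)=\pi(S):=(2\la)^{-|S|}e^{-A\la F(S)}\qquad\text{for all } S.
\]
If $I=[1,i]$ and $J=[i+d,\la]$ with $d\ge1$, the joint law of $\A\cap I$ and $\A\cap J$ is within total variation distance $2e^{-A\la d/3}$ of the product of their laws.
\end{lemma}
\begin{proof}
Put $\P(\A=S)=\sum_{T\supseteq S}(-1)^{|T\setminus S|}\pi(T)$. Monotonicity of $F$ gives $\pi(T)\le(2\la)^{-|T\setminus S|}\pi(S)$ for $T\supseteq S$. So this sum is at least $\pi(S)\big(2-(1+\frac1{2\la})^\la\big)>0$. By M\"obius inversion $\P(\A\supseteq S)=\pi(S)$, and the total mass is $\pi(\emptyset)=1$.

For $S\subseteq I$ and $T\subseteq J$, subadditivity and Lemma \ref{lem:content} give
\[
0\le\pi(S\cup T)-\pi(S)\pi(T)\le(2\la)^{-|S|-|T|}e^{-A\la d/3}.
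\]
By inclusion--exclusion, the $\ell^1$ distance between the joint law and the product law is at most
\[
\sum_{S\subseteq I,\,T\subseteq J}2^{|S|+|T|}\,|\pi(S\cup T)-\pi(S)\pi(T)|\le(1+1/\la)^\la e^{-A\la d/3}\le3e^{-A\la d/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\emph{The environment.} Fix $A\ge6$. For each scale $\la\in\{2,4,8,\ldots\}$ and each $j\in\Z$, take an independent copy $\A^{\la,j}$ of the set in Lemma \ref{lem:set}. This copy puts a mark of scale $\la$ at every time $j+i\la$ with $i\in\A^{\la,j}$. Let $Y_t$ be twice the largest scale of a mark at $t$, or zero if there is none. The process $Y$ is stationary. A given time has a mark of scale $\la$ with probability at most $\frac12e^{-A\la}$. Hence
\[
\P(Y_0>x)=O(e^{-Ax/2}),\qquad\E e^{2Y_0}<\infty,\qquad\E Y_0<1/4.
\]

Let $g\ge1$. At each scale $\la$, at most $\la^2$ copies can put marks both in $(-\infty,0]$ and in $[g,\infty)$. For each of them, the two sets of indices are at distance $d\ge\max(1,g/\la)$. The copies are independent, and total variation distance is subadditive over product measures. So Lemma \ref{lem:set} gives
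\[
\beta^Y(g)\le\sum_\la2\la^2e^{-A\max(\la,g)/3}\le e^{-Ag/6}\sum_\la2\la^2e^{-A\la/6}=O(e^{-Ag/6}).
\]

Put $D_t=\sup_{k<t}\big(Y_k-(t-1-k)\big)\ge0$. This process is stationary and $\P(D_0>0)\le\E Y_0<1/4$. Outside an event of probability $\sum_{\ell\ge g}\P(Y_0>\ell)$, the variables $D_t$ with $t\ge2g$ are unchanged if the supremum is restricted to $k\ge g$. Thus $\beta^D(2g)=O(e^{-Ag/6})$. Taking $A$ large makes both mixing rates as fast as required.

\smallskip\noindent
\emph{Long bad stretches.} Let $\la=2^k$ and $n=\la^2$. Let $E$ be the event that $\A^{\la,-\la}$ is the full set. On $E$ there are marks of scale $\la$ at $0,\la,\ldots,(\la-1)\la$, so $D_t>\la$ for $1\le t\le n$. Since $\psi(2\la/k)\ge\la$, we have $h(\la)\le2\la/k$. Therefore
\[
\P(E)\ge(2\la)^{-\la}e^{-2A\la^2/k}\ge e^{-Cn/\log n}.
\]
Passing to the next power of four, we obtain for all $n\ge2$
\begin{equation}\label{eq:run}
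\P(D_1>0,\ldots,D_n>0)\ge e^{-Cn/\log n}.
\end{equation}
In particular, Lemma \ref{lem:LD} is optimal for $\theta=1$.

\smallskip\noindent
\emph{The first chain.} The state is $X_t=(d_t,\sigma_t)\in\N\times\{-1,1\}$, with $d_0=0$ and $\sigma_0$ uniform. Put $d_{t+1}=\max(d_t-1,Y_t)$. If $d_t\le Y_t$, the sign is resampled uniformly with probability $1/2$. In all other cases it is kept.

The drift condition holds with $V(d,\sigma)=e^{2d}$, $\ga=e^{-2}$ and $K(y)=e^{2y}$, and $\E K(Y_0)<\infty$. Take $r=3<e^2-1$. Then $V\le2K(y)/(r\ga)$ is equivalent to $d\le y$. On this set the kernel dominates one half of the uniform law on $\{y\}\times\{-1,1\}$. So Assumption 2.2 of \cite{L} holds with $\bar\beta=1/2$.

With $n=\la^2$, let $E'$ be the event that no copy of scale at least $\la$, other than $\A^{\la,-\la}$, puts a mark in $[0,n)$. It is independent of $E$, and $\P(E')\ge1/2$ for large $\la$. On $E\cap E'$ we have $d_t>\la\ge Y_t$ at every $t\in[0,n)$ that is not a multiple of $\la$. The signs are centered, so
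\[
4\alpha^X(n)\ge\E[\sigma_0\sigma_n]=\E\,2^{-\#\{0\le t<n:\ d_t\le Y_t\}}\ge2^{-\la-1}\P(E)\ge e^{-Cn/\log n}.
\]

\smallskip\noindent
\emph{The second chain.} Use $D$ as the environment. Let $X_0$ be uniform on $\{-1,1\}$. At time $t$, resample the state uniformly with probability $e^{-D_t}$ and keep it otherwise. The assumptions of \cite{LT} hold with $V=0$, $\ga=1/2$, $K=1$ and $\beta(R,y)=1-e^{-y}$. Those of \cite{LRT} hold with the discrete metric and the uniform minorizing measure. For $n=\la^2$ large,
\[
4\alpha^X(n)\ge\E[X_1X_{n+1}]=\E\prod_{t=1}^n(1-e^{-D_t})\ge(1-e^{-\la})^{\la^2}\P(E)\ge e^{-Cn/\log n}.
\]

For both chains, monotonicity of $\alpha^X$ extends the bound from powers of four to all large $n$. By Lemma \ref{lem:trans}, $b(n)$ is at least $\alpha^X(2n)$ minus a geometrically small term, which gives the bound on $b(n)$.
\end{proof}

\section{Coupling estimates for MCREs}\label{ap:coupling}

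Two solutions of the recursion \eqref{eq:M} with different initial values never meet. Unbiased rounding repairs this. Let $(U_t)$ be i.i.d.\ uniform on $[0,1]$ and independent of $(X,Y)$, and define
\[
N_0=\lceil M_0\rceil,\qquad N_{t+1}=\lceil\ga(Y_t)N_t+K(Y_t)+U_t\rceil.
\]
The next lemma concerns only these recursions and does not involve $Q$.

\begin{lemma}\label{lem:round}
We have $N_t\ge M_t$ and $\E[N_t\mid X_0,Y]\le2M_t$. In particular, $(N_t)$ is tight if $(M_t)$ is. Moreover,
\[
\alpha^{N,Y}(2n)\le\alpha^Y(n)+2\rho(n),\qquad n\ge1.
\]
\end{lemma}
\begin{proof}
For real $z$ we have $\E\lceil z+U_t\rceil=z+1$. Since $K+1\le2K$ and $N_0\le2M_0$, the first two claims follow by induction, and $\P(N_t>R)\le\E\min(1,2M_t/R)$.

Fix $j$ and put $i=j+n$. Let $(\tilde N_t)_{t\ge i}$ obey the same recursion as $N$, starting from $\tilde N_i=0$. Then $N_t-\tilde N_t$ is a non-negative integer, and it stays at zero once it gets there. Also
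\[
\E[N_{i+n}-\tilde N_{i+n}\mid X_0,Y]=\Gamma_{i,i+n}\,\E[N_i\mid X_0,Y]\le2M_i\Gamma_{i,i+n}.
\]
By the conditional Markov inequality, $N$ and $\tilde N$ agree from time $i+n$ on, outside an event of probability at most $2\rho(n)$.

Let $A\in\F^{N,Y}_{0,j}$ and $B\in\F^{N,Y}_{i+n,\infty}$, and let $\tilde B$ be obtained from $B$ by substituting $\tilde N$ for $N$. Then $|\cov(\ind_A,\ind_B)|\le|\cov(\ind_A,\ind_{\tilde B})|+2\rho(n)$. Given $Y$, the events $A$ and $\tilde B$ are independent. Their conditional probabilities are measurable for $\F^Y_{0,j}$ and $\F^Y_{i,\infty}$ respectively, so \eqref{eq:cov} completes the proof.
\end{proof}

The following estimate holds for each fixed path of the environment. Its proof adapts \cite{HM}.

\begin{lemma}\label{lem:quenched}
Fix a path $(y_t)$ and any numbers $N_t\ge1$ with $N_{t+1}\ge\ga(y_t)N_t+K(y_t)$. Let $R\ge1$, and let $m,\delta,G$ be given by part B) of Assumption \ref{as:main} for the level $8R$. Call $t$ \emph{good} if
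\[
N_t\le R,\qquad N_{t+m}\le R,\qquad(y_t,\ldots,y_{t+m-1})\in G.
\]
Let $\mathcal N_{j,n}$ be the number of good times in $[j,j+n)$, and put $\ka=(1-\delta/(16R))^{1/m}$. Then
\[
\dtv\big(P_{j,j+n+m}(x,\cdot),P_{j,j+n+m}(x',\cdot)\big)\le\ka^{\mathcal N_{j,n}}\Big(1+\frac{V(x)+V(x')}{N_j}\Big).
\]
\end{lemma}
\begin{proof}
Put $V_t=V/N_t$. For $i<t$, iterating \eqref{eq:drift} gives $P_{i,t}V\le\Gamma_{i,t}V+D$, where $D=\sum_{k=i}^{t-1}K(y_k)\Gamma_{k+1,t}\ge1$. Likewise $N_t\ge\Gamma_{i,t}N_i+D$. With $\la=D/N_t$ we obtain
\begin{equation}\label{eq:norm}
P_{i,t}V_t\le(1-\la)V_i+\la,\qquad1/N_t\le\la\le1.
\end{equation}
Let $\omega=\delta/16$. For a signed measure $\sigma$ of total mass zero, put $\|\sigma\|_t=\int(\frac12+\omega V_t)\,\dint|\sigma|$. We claim that if $t$ is good and $i\le t$, then
\begin{equation}\label{eq:contr}
\|\sigma P_{i,t+m}\|_{t+m}\le(1-\omega/R)\|\sigma\|_i.
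\end{equation}
If $\sigma\neq0$, then $\sigma=\iint(\delta_x-\delta_{x'})\,\sigma^+(\dint x)\sigma^-(\dint x')/\sigma^+(\X)$, and $\sigma^+,\sigma^-$ are mutually singular. So it suffices to treat $\sigma=\delta_x-\delta_{x'}$ with $x\ne x'$.

Put $v=V_i(x)+V_i(x')$, so that $\|\sigma\|_i=1+\omega v$. Let $d$ be the total variation distance between $P_{i,t+m}(x,\cdot)$ and $P_{i,t+m}(x',\cdot)$. By \eqref{eq:norm} and $N_{t+m}\le R$,
\[
\|\sigma P_{i,t+m}\|_{t+m}\le d+\omega\big((1-\la)v+2\la\big)\qquad\text{for some }\la\in[1/R,1].
\]
If $v>4$, the right-hand side is at most $1+\omega v-\omega v/(2R)$. This is at most $(1-\omega/R)(1+\omega v)$, because $v/(1+\omega v)\ge4/(1+4\omega)\ge2$.

If $v\le4$, then $P_{i,t}V_t\le4$ at both $x$ and $x'$, by \eqref{eq:norm} or trivially if $i=t$. So both $P_{i,t}(x,\cdot)$ and $P_{i,t}(x',\cdot)$ give mass at least $1/2$ to $\{V_t\le8\}\subseteq\{V\le8R\}$. Each therefore dominates one half of a probability on $\{V\le8R\}$, and the definition of $G$ gives $d\le1-\delta/2$. The right-hand side is then at most $1-\delta/2+4\omega=1-4\omega$. This proves \eqref{eq:contr}.

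Among the good times in $[j,j+n)$ we can choose at least $\mathcal N_{j,n}/m$ at mutual distance at least $m$. Apply \eqref{eq:contr} to them in turn, first with $i=j$, and afterwards with $i$ equal to the previous chosen time plus $m$. The norm dominates the total variation distance, and the remaining kernels do not increase that distance.
\end{proof}

We apply Lemma \ref{lem:quenched} either to the rounded process $N$ or to $M$ itself. In both cases the sequence is a function of $(X_0,Y,U)$ and dominates $\E[V(X_t)\mid X_0,Y,U]$. Taking $x=X_j$, $x'=x_0$ and conditioning on $(X_0,Y,U)$ gives
\begin{equation}\label{eq:bN}
b(n+m)\le(2+V(x_0))\sup_j\E\,\ka^{\mathcal N_{j,n}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the rounded process $N$, and choose $R\ge1$ with $\sup_t\P(N_t>R)\le p_0/4$. Each time is then good with probability at least $p_0/2$. Put $\chi_t=\ka$ if $t$ is good and $\chi_t=1$ otherwise, so that $\phi(1)<1$. The variable $\chi_t$ is a function of $(N_k,Y_k)_{t\le k\le t+m}$. By Lemma \ref{lem:round},
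\[
\alpha^\chi((m+2)g)\le\alpha^{N,Y}(2g)\le a(g),\qquad g\ge1.
\]
Thus Lemma \ref{lem:prod} applies. By \eqref{eq:bN} we have $b(n+m)\le C\phi(n)$, and by Lemma \ref{lem:trans} we have $\alpha^{X,Y}(2n)\le a(n)+b(n)$. All the assertions follow, since $T_a(u)\ge g_a(u)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
By \eqref{eq:log}, there is $\eps>0$ such that $\E\log\Gamma_{j,j+\ell}\le-3\eps\ell$ for all $j$ and all large $\ell$. Write $K_{-1}=M_0$ and $K_k=K(Y_k)$ for $k\ge0$. For $0\le n\le t$,
\begin{equation}\label{eq:expand}
M_{t-n}\Gamma_{t-n,t}=\sum_{\ell=n}^{t}K_{t-\ell-1}\Gamma_{t-\ell,t},
\end{equation}
and the case $n=0$ is a formula for $M_t$.

\smallskip\noindent
\emph{Part A).} For large $n$ and any $t$, let $E$ be the event that for all $0\le\ell\le t$,
\begin{align*}
\log\Gamma_{t-\ell,t}&\le-2\eps\ell\quad\text{and}\quad\log K_{t-\ell-1}\le\eps\ell&&\text{if }\ell\ge n,\\
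\log\Gamma_{t-\ell,t}&\le n\quad\text{and}\quad\log K_{t-\ell-1}\le n&&\text{if }\ell<n.
\end{align*}
Apply Lemma \ref{lem:FN} to $\log\ga(Y_k)-\E\log\ga(Y_k)$, once for the range $\ell<n$ and once for each range $2^in\le\ell<2^{i+1}n$. The conditions on $\Gamma$ then fail with probability at most $C\sum_{i\ge0}(2^in)^{-\nu}$. A union bound shows that the conditions on $K$ fail with probability $O(n^{-\nu})$. So $\P(E^c)=O(n^{-\nu})$, uniformly in $t$.

On $E$, \eqref{eq:expand} gives $M_t\le C+ne^{2n}$, and $M_{t-n}\Gamma_{t-n,t}\le Ce^{-\eps n}$ if $t\ge n$. Hence $\rho(n)=O(n^{-\nu})$ and $\sup_t\P(\log M_t>x)=O(x^{-\nu})$. As $\nu\le s$, Theorem \ref{thm:main} applies with $a(n)=O(n^{-\nu})$. The tail bound for $V(X_t)$ follows from $\E[V(X_t)\mid X_0,Y]\le M_t$ and Markov's inequality.

\smallskip\noindent
\emph{Part B).} Estimating $\rho$ and then applying Theorem \ref{thm:main} would lose a second logarithm when $\theta=1$. We count good times directly instead. Call an event \emph{negligible} if its probability is $O(e^{-c'w_\theta(n)})$, uniformly in $j$.

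Put $z_t=\log\ga(Y_t)+\eps$ and choose $B\ge\eps$ with $|z_t|\le B$. Let $L_t=\max_{0\le k\le t}\sum_{i=k}^{t-1}z_i$. Let $M'$, $N'$ and $\rho'$ be defined like $M$, $N$ and $\rho$, with the constant $e^{-\eps}$ in place of $\ga$. By \eqref{eq:expand},
\[
M_t\le e^{L_t}M_t'\le e^{L_t}N_t'.
\]
A union bound over the events $\{\log K_{t-\ell-1}>\eps\ell/2\}$, $\ell\ge n$, gives $\rho'(n)=O(e^{-c'n^\theta})$. The same bound with $x+\eps\ell/2$ and $\ell\ge0$ shows that $M'$ is tight. By Lemma \ref{lem:round}, $N'$ is tight and $\alpha^{N',Y}(n)=O(e^{-c'n^\theta})$.

We show that $L_t$ is bounded most of the time. Let $\eta=p_0/16$, and let $\xi_t$ be the indicator of $z_t+\dots+z_{t+h-1}>-\eps h$. By Chebyshev's inequality and \eqref{eq:cov}, we can fix $h$ so large that $\sup_t\E\xi_t\le\eta\eps/(8B)$. The average of $z_t,\ldots,z_{t+h-1}$ is at most $2B\xi_t-\eps$. Replacing each $z_i$ by this average changes a sum over an interval by at most $Bh$. Therefore
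\[
L_t\le Bh+H_t,\qquad H_t:=\max_{0\le k\le t}\sum_{i=k}^{t-1}(2B\xi_i-\eps).
\]
Since $H_{t+1}=(H_t+2B\xi_t-\eps)_+\le H_t+2B\xi_t-\eps\ind_{\{H_t\ge\eps\}}$, summation gives
\[
\eps\,\#\{t\in[j,j+n):H_t\ge\eps\}\le H_j+2B\sum_{t=j}^{j+n-1}\xi_t.
\]
By Lemma \ref{lem:LD}, the second term exceeds $\eta\eps n/2$ only on a negligible event. If $H_j>\eta\eps n/2$, then $2B\sum_{i=j-\ell}^{j-1}\xi_i>\eps\ell$ for some $\ell\ge\eta\eps n/(4B)$. This is also negligible, by Lemma \ref{lem:LD} and summation over $\ell$. So, outside a negligible event, $L_t\le Bh+\eps$ for all but $\eta n$ times $t\in[j,j+n)$.

Choose $R'\ge1$ with $\sup_t\P(N'_t>R')\le p_0/4$. Put $R=R'e^{Bh+\eps}$, and let $m,\delta,G$ correspond to the level $8R$. The events
\[
\{N_t'\le R',\ N'_{t+m}\le R',\ (Y_t,\ldots,Y_{t+m-1})\in G\}
\]
have probability at least $p_0/2$. By Lemma \ref{lem:LD} applied to their complements, at least $p_0n/4$ of them occur for $t\in[j,j+n)$, outside a negligible event. Discard the at most $2\eta n$ times at which $L_t$ or $L_{t+m}$ exceeds $Bh+\eps$. At least $p_0n/8$ times remain, and they are good for the sequence $M$ and the level $R$. By \eqref{eq:bN},
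\[
b(n+m)\le C\big(\ka^{p_0n/8}+e^{-c'w_\theta(n)}\big),
\]
and Lemma \ref{lem:trans} completes the proof.
\end{proof}

\end{document}
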